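# Minimax Rates for Dimension-free Estimation of Covariance Matrices of Low Kronecker Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Frobenius-norm estimation of a covariance matrix that is a sum of $K$ Kronecker products, or is close to one. We prove a dimension-free bound for the penalized permuted least squares estimate in terms of the two partial traces of the covariance. It holds for every sub-Gaussian distribution and every sample size, and the factors need not be positive semidefinite. We also determine the minimax rate over the class of Puchkin and Rakhuba (2024), for all sample sizes, Kronecker ranks and effective ranks. Over the larger class defined by partial traces, the minimax rate contains an additional term $K\log K/n$, and our bound attains it whenever $n\ge\log K$.

## 1. Introduction

Suppose that we observe independent copies $\mathbf X_1,\dots,\mathbf X_n$ of a centered random vector $\mathbf X\in\mathbb R^{pq}$ and wish to recover $\Sigma=\mathbb E\mathbf X\mathbf X^\top$. Even for Gaussian data, the sample covariance $\widehat\Sigma=n^{-1}\sum_i\mathbf X_i\mathbf X_i^\top$ has squared Frobenius error of order $\mathrm{Tr}(\Sigma)^2/n$. For matrix-valued observations, a common remedy is the model
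$$
\Sigma=\sum_{j=1}^K\Phi_j\otimes\Psi_j,\qquad \Phi_j\in\mathbb R^{p\times p},\quad \Psi_j\in\mathbb R^{q\times q}.\tag{1}
$$
The least possible $K$ is the *Kronecker rank* of $\Sigma$.

Tsiligkaridis and Hero (2013) introduced the penalized permuted least squares estimate $\widetilde\Sigma$ for this model and proved dimension-dependent guarantees. Puchkin and Rakhuba (2024) obtained a dimension-free one. They assume positive semidefinite factors with effective ranks $\mathtt r(\Phi_j)\le r_1$, $\mathtt r(\Psi_j)\le r_2$, and a Hanson–Wright-type condition with constant $\omega$. Provided that $n\gtrsim r_1^2+r_2^2+\log(1/\delta)$, they show that, with probability at least $1-\delta$,
$$
\|\widetilde\Sigma-\Sigma\|_{\mathrm F}^2\lesssim\omega^2K\Big(\sum_j\|\Phi_j\|\|\Psi_j\|\Big)^2\,\frac{r_1^2+r_2^2+\log(1/\delta)}n.\tag{2}
$$
They leave minimax optimality and misspecification open.

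The strongest later result known to us is that of Patarusau et al. (2025) on tensor trains. Specialized to two modes, its leading term is
$$
\omega^2\|\Sigma\|^2\,\frac{K(\bar r_1^2+\bar r_2^2)+\log(1/\delta)}n,\tag{3}
$$
with effective dimensions that satisfy $\|\mathrm{Tr}_i\Sigma\|\le\bar r_i\|\Sigma\|$ and $\mathrm{Tr}\,\Sigma\le\bar r_1\bar r_2\|\Sigma\|$. Here $\mathrm{Tr}_1,\mathrm{Tr}_2$ are the partial traces, defined in Section 2. That result needs the same distributional condition, a lower bound on the signal strength, and $n\gtrsim K(\bar r_1^2+\bar r_2^2)+\log(1/\delta)$. The next example shows what both bounds miss.

**Example 1.1.** Let $p=q$, let the data be Gaussian, and fix $\delta$.

(a) Suppose that all eigenvalues of $\Sigma$ are of order one. Both results require $n\gtrsim p^2$, and at that sample size $\widehat\Sigma$ already has bounded relative error. Theorem 2.4 below gives $\|\widetilde\Sigma-\Sigma\|_{\mathrm F}^2/\|\Sigma\|_{\mathrm F}^2\lesssim K/n$ for all $n$ and $p$.

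(b) Let $\Sigma=\mathbf e_1\mathbf e_1^\top\otimes\mathbf e_1\mathbf e_1^\top+p^{-1}I_p\otimes I_p$. Both (2) and (3) are of order $p^2/n$, while Theorem 2.4 gives $O(1/n)$.

**Contribution.** For any $L$-sub-Gaussian vector whose covariance has Kronecker rank at most $K$, we prove a bound that is valid for all $n$. When $n\ge\log(K/\delta)$, it reads
$$
\|\widetilde\Sigma-\Sigma\|_{\mathrm F}^2\lesssim L^4K\,\frac{\|\mathrm{Tr}_1\Sigma\|^2+\|\mathrm{Tr}_2\Sigma\|^2+\|\Sigma\|^2\log(eK)}n+\frac{\varkappa^2\log(8/\delta)}n.
$$
Here $\varkappa\lesssim L^2\|\Sigma\|_{\mathrm F}$ always, and $\varkappa\lesssim\omega\|\Sigma\|$ under the earlier condition. The general form of the bound covers misspecified models and implies (2) and (3) up to absolute constants. We complement it with matching minimax lower bounds.

**Notation.** We write $\|\cdot\|$, $\|\cdot\|_{\mathrm F}$, $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $\mathtt r(M)=\mathrm{Tr}(M)/\|M\|$. The operator $\mathrm{vec}$ stacks columns, and $E_{ab}=\mathbf e_a\mathbf e_b^\top$. For a random variable $\xi$, we set $\|\xi\|_t=(\mathbb E|\xi|^t)^{1/t}$, and $\|\xi\|_{\psi_1},\|\xi\|_{\psi_2}$ are the usual Orlicz norms. The constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, are absolute.

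**Paper structure.** Section 2 states the results. Section 3 derives the upper bound from a Gaussian inequality, which is proved in Section 4. The appendices contain a coupling lemma and the proof of the minimax rates.

## 2. Main results

We begin with three linear maps. The first goes back to Van Loan and Pitsianis (1993).

**Definition 2.1.** The *rearrangement operator* and the *partial traces* are determined by
$$
\mathcal R(A\otimes B)=\mathrm{vec}(A)\mathrm{vec}(B)^\top,\quad \mathrm{Tr}_1(A\otimes B)=\mathrm{Tr}(A)B,\quad \mathrm{Tr}_2(A\otimes B)=\mathrm{Tr}(B)A
$$
for $A\in\mathbb R^{p\times p}$ and $B\in\mathbb R^{q\times q}$.

The map $\mathcal R$ permutes entries, and the rank of $\mathcal R(\Sigma)$ is the Kronecker rank of $\Sigma$. Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of $\mathcal R(\Sigma)$.

**Proposition 2.2.** *For $M,M'\in\mathbb R^{q\times p}$, we have $\mathcal R(\mathrm{vec}(M)\mathrm{vec}(M')^\top)=(M'\otimes M)^\top$. If $\mathbf X=\mathrm{vec}(\mathbb X)$ with $\mathbb X\in\mathbb R^{q\times p}$, then*
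$$
\mathrm{Tr}_1\Sigma=\mathbb E\mathbb X\mathbb X^\top,\qquad \mathrm{Tr}_2\Sigma=\mathbb E\mathbb X^\top\mathbb X,\qquad \sigma_1^2\le\|\mathrm{Tr}_1\Sigma\|\,\|\mathrm{Tr}_2\Sigma\|.
$$

The identities follow by bilinearity from the case of rank-one matrices. The inequality is Cauchy–Schwarz applied to $\mathrm{vec}(U)^\top\mathcal R(\Sigma)\mathrm{vec}(V)=\mathbb E\langle\mathbb XU,V\mathbb X\rangle$.

The estimate of Tsiligkaridis and Hero is
$$
\widetilde\Sigma=\mathcal R^{-1}\big(\mathcal S(\mathcal R(\widehat\Sigma))\big),\qquad \mathcal S(Y)=\operatorname*{argmin}_R\big\{\|R-Y\|_{\mathrm F}^2+\lambda\|R\|_*\big\}.
$$
The map $\mathcal S$ soft-thresholds singular values at level $\lambda/2$. Our only assumption concerns linear functionals of $\mathbf X$.

**Assumption 2.3.** *For all $\mathbf u\in\mathbb R^{pq}$, $\|\mathbf u^\top\mathbf X\|_{\psi_2}^2\le L^2\,\mathbf u^\top\Sigma\mathbf u$.*

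The deviation term will involve
$$
\varkappa=L^2\|\Sigma\|\vee\sup_{\|M\|_{\mathrm F}=1}\big\|\mathbf X^\top M\mathbf X-\mathrm{Tr}(\Sigma M)\big\|_{\psi_1}.
$$
We show in Section 3 that Assumption 2.3 implies $\varkappa\lesssim L^2\|\Sigma\|_{\mathrm F}$.

The condition behind (2) and (3) is stronger. It states that $\mathbf y=\Sigma^{-1/2}\mathbf X$ satisfies $\log\mathbb Ee^{\mathbf y^\top V\mathbf y-\mathrm{Tr}V}\le\omega^2\|V\|_{\mathrm F}^2$ whenever $\|V\|_{\mathrm F}\le1/\omega$. For $pq\ge2$ this forces $\omega\ge1/2$, as one sees by summing the variances of the products $y_ay_b$. It therefore gives $L^2\lesssim\omega$ and $\varkappa\lesssim\omega\|\Sigma\|$.

**Theorem 2.4.** *Let Assumption 2.3 hold. Take any $n\ge1$, any $\delta\in(0,1)$ and any positive $\tau\ge\|\mathrm{Tr}_1\Sigma\|\vee\|\mathrm{Tr}_2\Sigma\|\vee\|\Sigma\|$. Put*
$$
t=\log\frac8\delta,\qquad \ell=\log\Big(e+\frac{\|\Sigma\|_{\mathrm F}^2}{\tau^2}\Big),\qquad \lambda_0=\frac\tau{\sqrt n}+\|\Sigma\|\Big(\sqrt{\frac\ell n}+\frac\ell n\Big).
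$$
*If $\lambda\ge CL^2\lambda_0\sqrt{1+t/n}$, then, with probability at least $1-\delta$,*
$$
\|\widetilde\Sigma-\Sigma\|_{\mathrm F}^2\lesssim\sum_j(\sigma_j^2\wedge\lambda^2)+\frac{L^4\|\Sigma\|_{\mathrm F}^2}n+\varkappa^2\Big(\frac tn+\frac{t^2}{n^2}\Big).\tag{4}
$$
*If the Kronecker rank of $\Sigma$ is at most $K$, then $\ell\le\log(e+K)$, and on the same event*
$$
\|\widetilde\Sigma-\Sigma\|_{\mathrm F}^2\lesssim K\lambda^2+\varkappa^2\Big(\frac tn+\frac{t^2}{n^2}\Big).\tag{5}
$$

**Remark 2.5.** No tuning is needed when $K$ is known. The estimate that keeps the $K$ leading singular components of $\mathcal R(\widehat\Sigma)$, studied by Masak et al. (2020), satisfies (5) with the smallest admissible $\lambda$.

Let us compare with earlier work. In the setting of (2), we may take
$$
\tau=\sum_j\|\Phi_j\|\|\Psi_j\|\big(\mathtt r(\Phi_j)\vee\mathtt r(\Psi_j)\big).
$$
In the setting of (3), we may take $\tau=\|\Sigma\|(\bar r_1\vee\bar r_2)$. In both cases $\|\Sigma\|_{\mathrm F}\le\tau$, by the triangle inequality and by $\|\Sigma\|_{\mathrm F}^2\le\|\Sigma\|\mathrm{Tr}\,\Sigma$, respectively. Thus $\ell<2$, and (5) yields both rates under the sole sample size condition $n\gtrsim\log(1/\delta)$. For $K=1$ and Gaussian data, Franks et al. (2021) gave small-sample guarantees for the maximum likelihood estimate, expressed through the ambient dimensions.

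We turn to optimality. For integers $K\ge1$ and $r_1\ge r_2\ge1$, consider two classes of covariance matrices.

- $\mathcal F_+$ consists of the matrices (1) with positive semidefinite factors such that $\sum_j\|\Phi_j\|\|\Psi_j\|\le1$, $\mathtt r(\Phi_j)\le r_1$ and $\mathtt r(\Psi_j)\le r_2$. This is the class underlying (2).
- $\mathcal F\supseteq\mathcal F_+$ consists of all covariance matrices of Kronecker rank at most $K$ with $\|\Sigma\|\le1$, $\|\mathrm{Tr}_1\Sigma\|\le r_1$ and $\|\mathrm{Tr}_2\Sigma\|\le r_2$.

Let $\mathfrak M(\cdot)$ be the minimax quantile of a class (see Ma et al., 2024). It is the infimum of all $\rho$ for which some estimate $\overline\Sigma$, based on $n$ observations from $\mathcal N(0,\Sigma)$, satisfies $\mathbb P(\|\overline\Sigma-\Sigma\|_{\mathrm F}^2>\rho)\le\delta$ for every $\Sigma$ in the class.

**Theorem 2.6.** *Let $e^{-3n}\le\delta\le1/8$.*

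*(i) If $p\ge r_1$ and $q\ge r_2$, then*
$$
\mathfrak M(\mathcal F_+)\asymp\min\Big\{\frac{(K\wedge r_2^2)\,r_1^2}n,\ r_1\sqrt{\frac{r_1r_2}n},\ r_1r_2\Big\}+\frac{\log(1/\delta)}n.
$$

*(ii) If $p\ge Kr_1$, $q\ge Kr_2$ and $n\ge\log K$, then*
$$
\mathfrak M(\mathcal F)\asymp K\min\Big\{\frac{r_1^2+\log K}n,\ r_1r_2\Big\}+\frac{\log(1/\delta)}n.
$$

*Both rates are attained by $\widetilde\Sigma$ with a suitable $\lambda\ge0$. The lower bound in (ii) also holds for $n<\log K$.*

Part (i) answers the optimality question of Puchkin and Rakhuba. At a fixed confidence level, the rate (2) is minimax exactly when $K\lesssim r_2^2\wedge\sqrt{nr_2/r_1}$. Part (ii) shows that the term $\|\Sigma\|\sqrt{\ell/n}$ in Theorem 2.4 cannot be removed by any estimate.

## 3. Proof of Theorem 2.4

The main ingredient is the following Gaussian inequality.

**Lemma 3.1.** *Let $G_i,G_i'$, $i\le n$, be independent $q\times p$ matrices whose vectorizations have law $\mathcal N(0,\Sigma)$. Then*
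$$
\mathbb E\Big\|\sum_{i=1}^nG_i\otimes G_i'\Big\|\lesssim n\lambda_0,\qquad \mathbb E\|G_1\|\lesssim\sqrt{\tau+\|\Sigma\|\ell}.
$$

Such sums also arise in the theory of quantum expanders. Pisier (2012) treats i.i.d. Gaussian entries, and Lancien and Youssef (2023) treat independent entries when $n$ is at least polylogarithmic in the dimension. Lemma 3.1 allows any covariance and any $n$.

The second ingredient follows from results of van Handel (2025) and Hua et al. (2026), as explained in Appendix A. Chen and Sanz-Alonso (2026) used the same coupling to study Frobenius norms of sample moment tensors.

**Lemma 3.2.** *Under Assumption 2.3, there is a coupling of $\mathbf X$ with $\mathbf g\sim\mathcal N(0,\Sigma)$ such that*
$$
\mathbf X\mathbf X^\top-\Sigma=CL^2\,\mathbb E[\mathbf g\mathbf g^\top-\Sigma\mid\mathbf X]-\Xi,\tag{6}
$$
*where $\mathbb E\Xi=0$ and $\|\Xi\|_{\mathrm F}\le CL^2\|\Sigma\|_{\mathrm F}$ almost surely.*

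We will split the noise into a part of small operator norm and a part of small Frobenius norm.

**Step 1: Gaussian deviations.** Put $s=\|\Sigma\|$, $a=n\lambda_0\sqrt{1+t/n}$ and $b=s(\sqrt{nt}+t)$. On matrices of any size, define the norm
$$
N(W)=\min\big\{\|W_1\|/a+\|W_2\|_{\mathrm F}/b:\ W=W_1+W_2\big\}.
$$
Regard $T=\sum_iG_i\otimes G_i'$ as a bilinear function $T(z,z')$ of two independent standard Gaussian vectors. Gaussian concentration, applied in $z$ and then in $z'$, gives the standard chaos estimate (cf. Arcones and Giné, 1993)
$$
\|N(T)\|_t\lesssim\mathbb EN(T)+\sqrt t\,\mathbb E\sup_hN(T(h,z'))+t\sup_{h,h'}N(T(h,h')),\tag{7}
$$
where $h,h'$ range over unit vectors. The two mixed terms are merged because swapping Kronecker factors preserves $N$.

The first term is $O(1)$ by Lemma 3.1. A unit vector $h$ corresponds to matrices $H_i$ with $\sum_i\|H_i\|_{\mathrm F}^2\le s$. Hence $\|T(h,h')\|_{\mathrm F}\le s$, and the last term is at most $1$.

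For the middle term, note that the blocks of $\sum_iH_i\otimes G_i'$ have the form $\rho_{jk}\sum_ic_i^{jk}G_i'$, with unit vectors $c^{jk}$ and $\sum\rho_{jk}^2\le s$. The operator and Frobenius norms of a block matrix are each bounded by the $\ell_2$-sum of the corresponding norms of its blocks. Together with Chevet's inequality (Vershynin, 2018, Section 8.7), this gives
$$
\mathbb E\sup_hN(T(h,z'))\le2\sqrt s\,\mathbb E\sup_{\|c\|=1}N\Big(\sum_ic_iG_i'\Big)\lesssim\sqrt s\Big(\frac{\mathbb E\|G_1\|}a+\frac{\sqrt{ns}}b\Big).\tag{8}
$$
By Lemma 3.1 and $s\le\tau$, we have $\sqrt s\,\mathbb E\|G_1\|\lesssim\tau+s\sqrt\ell\le a/\sqrt t$. Thus (8) is $O(t^{-1/2})$, and $\|N(T)\|_t\lesssim1$.

Let $\mathbf g_i=\mathrm{vec}(G_i)$ and $\mathbf g_i'=\mathrm{vec}(G_i')$. By rotation invariance, $\mathbf g_i\mathbf g_i^\top-\mathbf g_i'\mathbf g_i'^\top$ has the law of $\mathbf g_i\mathbf g_i'^\top+\mathbf g_i'\mathbf g_i^\top$. Jensen's inequality and Proposition 2.2 now yield
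$$
\Big\|N\Big(\mathcal R\sum_i(\mathbf g_i\mathbf g_i^\top-\Sigma)\Big)\Big\|_t\le2\|N(T)\|_t\lesssim1.\tag{9}
$$

**Step 2: the remainder.** For $\|M\|_{\mathrm F}=1$, the centered Gaussian quadratic form $\mathbf g^\top M\mathbf g-\mathrm{Tr}(\Sigma M)$ has $\psi_1$-norm $O(s)$. Hence (6) gives both $\varkappa\lesssim L^2\|\Sigma\|_{\mathrm F}$ and $\|\langle\Xi,M\rangle\|_{\psi_1}\lesssim\varkappa$.

Take independent copies $(\mathbf X_i,\mathbf g_i,\Xi_i)$ of the coupling. Put $S=\sum_i\Xi_i$, $S_J=\sum_{i\in J}\Xi_i$ and $x=\big\|\|S\|_{\mathrm F}\big\|_{2t}$. For a uniformly random subset $J\subseteq\{1,\dots,n\}$,
$$
\|S\|_{\mathrm F}^2=\sum_i\|\Xi_i\|_{\mathrm F}^2+4\,\mathbb E_J\langle S_J,S_{J^c}\rangle.
$$
For fixed $J$, apply Bernstein's inequality conditionally on $S_J$, and then Jensen's inequality:
$$
\|\langle S_J,S_{J^c}\rangle\|_t\lesssim\varkappa(\sqrt{nt}+t)\,\big\|\|S_J\|_{\mathrm F}\big\|_t\le\varkappa(\sqrt{nt}+t)\,x.
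$$
So $x^2\lesssim nL^4\|\Sigma\|_{\mathrm F}^2+\varkappa(\sqrt{nt}+t)x$, which implies
$$
x\lesssim\sqrt nL^2\|\Sigma\|_{\mathrm F}+\varkappa(\sqrt{nt}+t).\tag{10}
$$

**Step 3: splitting the noise.** Sum (6) over the sample. The bound (9) is preserved under conditional expectation given $\mathbf X_1,\dots,\mathbf X_n$. By (9), (10) and Markov's inequality, with probability at least $1-2e^{-t}\ge1-\delta$ we can write $\mathcal R(\widehat\Sigma-\Sigma)=W_1+W_2$, where
$$
\|W_1\|\le\frac\lambda2,\qquad \|W_2\|_{\mathrm F}\lesssim\frac{L^2\|\Sigma\|_{\mathrm F}}{\sqrt n}+\varkappa\Big(\sqrt{\frac tn}+\frac tn\Big).
$$

**Step 4: final bound.** Let $R=\mathcal R(\Sigma)$, let $k$ be the number of $\sigma_j$ exceeding $\lambda$, and let $R_k$ be the best rank-$k$ approximation of $R$. By Weyl's inequality, $\mathcal S(R_k+W_1)$ has rank at most $k$. It lies within $\lambda$ of $R_k$ in operator norm, and therefore within $\sqrt{2k}\lambda$ in Frobenius norm. Since the proximal map $\mathcal S$ is $1$-Lipschitz in Frobenius norm,
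$$
\|\widetilde\Sigma-\Sigma\|_{\mathrm F}\le\sqrt{2k}\,\lambda+2\|R-R_k\|_{\mathrm F}+\|W_2\|_{\mathrm F}.
$$
This proves (4). If $\mathrm{rank}\,R\le K$, then $\|\Sigma\|_{\mathrm F}^2\le K\tau^2$ by Proposition 2.2, and the remaining claims follow.

For Remark 2.5, let $\Delta$ be the difference between the rank-$K$ truncation of $\mathcal R(\widehat\Sigma)$ and $R$. Optimality of the truncation gives
$$
\|\Delta\|_{\mathrm F}^2\le2\langle W_1+W_2,\Delta\rangle\le2\big(\sqrt{2K}\|W_1\|+\|W_2\|_{\mathrm F}\big)\|\Delta\|_{\mathrm F}.\qquad\blacksquare
$$

## 4. Proof of Lemma 3.1

Steps 1 and 2 treat a Gaussian matrix as an operator on polynomials. This method was developed by Bandeira et al. (2026), following the intrinsic freeness theory of Bandeira et al. (2023). We claim no novelty for the one-matrix bound (12), and prove it in the form we need. Steps 3 and 4 remove the dimension, and Step 5 treats the product of two Gaussian factors.

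**Step 1: two parameters.** For finite families $B=(B_\alpha)$ and $B'=(B'_\beta)$ of matrices of equal size, let $w(B,B')$ be the least constant such that
$$
\Big|\sum_{\alpha,\beta}\langle B_\alpha x_\beta,B'_\beta y_\alpha\rangle\Big|\le w(B,B')\Big(\sum_\beta\|x_\beta\|^2\Big)^{1/2}\Big(\sum_\alpha\|y_\alpha\|^2\Big)^{1/2}
$$
for all vectors $x_\beta,y_\alpha$. It equals the norm of the block matrix whose $(\beta,\alpha)$ block is $B_\alpha^\top B'_\beta$. Put $w(B)=w(B,B)$ and $u(B)=\|\sum_\alpha B_\alpha^\top B_\alpha\|$. We use four properties.

- (a) $w(B,B')^2\le u(B)u(B')$.
- (b) If each family is orthogonal in the Frobenius inner product, then $w(B,B')\le\max_\alpha\|B_\alpha\|_{\mathrm F}\max_\beta\|B'_\beta\|_{\mathrm F}$.
- (c) For product families $B\otimes F=(B_\alpha\otimes F_i)_{\alpha,i}$, we have $w(B\otimes F,B'\otimes F')=w(B,B')w(F,F')$.
- (d) If $B$ is partitioned into families $B^j$, then $w(B)\le\sum_{j,k}w(B^j,B^k)$. Multiplying members of $B$ by numbers in $[0,1]$ increases neither $u$ nor $w$.

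Property (a) is Cauchy–Schwarz, and (c) and (d) follow from the block matrix description. For (b), apply Cauchy–Schwarz to the same sum written in coordinates:
$$
\sum_{i,j,k}\Big(\sum_\beta x_\beta(i)B'_\beta(k,j)\Big)\Big(\sum_\alpha y_\alpha(j)B_\alpha(k,i)\Big).
$$

**Step 2: operators on polynomials.** Let $g_\alpha$ be independent standard Gaussian variables. Equip vector-valued polynomials in these variables with the $L^2$ inner product. The adjoint of $\partial_\alpha=\partial/\partial g_\alpha$ is $\partial_\alpha^*=g_\alpha-\partial_\alpha$, and
$$
\partial_\beta\partial_\alpha^*=\mathbf 1_{\alpha=\beta}+\partial_\alpha^*\partial_\beta.
$$
If $\deg P\le m$, the Hermite expansion gives $\sum_\alpha\|\partial_\alpha P\|_2^2\le m\|P\|_2^2$. Consequently, $\mathcal C=\sum_\alpha B_\alpha\partial_\alpha^*$ satisfies
$$
\|\mathcal CP\|_2^2=\sum_\alpha\|B_\alpha P\|_2^2+\sum_{\alpha,\beta}\langle B_\alpha\partial_\beta P,B_\beta\partial_\alpha P\rangle\le\big(u(B)+m\,w(B)\big)\|P\|_2^2.\tag{11}
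$$
The adjoint $\mathcal C^*$ does not increase degrees, so it obeys the same bound.

If the $B_\alpha$ are symmetric, multiplication by $Y=\sum g_\alpha B_\alpha$ equals $\mathcal C+\mathcal C^*$. Applying it $m$ times to a constant vector, we get
$$
\|\mathbb EY^{2m}\|\le4^m\big(u(B)+m\,w(B)\big)^m.\tag{12}
$$

**Step 3: summation over scales.** The next lemma lets us use a different moment for each summand.

**Lemma 4.1.** *Let $Y_1,\dots,Y_J$ be independent Gaussian series with symmetric coefficients, and let $B^{\ge k}$ be the coefficient family of $Y_k+\dots+Y_J$. Suppose that $\varrho>0$ and integers $m_k\ge1$ satisfy $4\big(u(B^{\ge k})+m_kw(B^{\ge k})\big)\le\varrho^2$ for all $k$. Then*
$$
\mathbb E\Big\|\sum_kY_k\Big\|\lesssim\varrho+\Big(\sum_k4^{-m_k}\,\mathbb E\|Y_k\|_{\mathrm F}^2\Big)^{1/2}.
$$

*Proof.* Let $f(y)=(|y|-2\varrho)_+^3$. The function $f''$ is convex, and $f''(y)\le12\varrho\,(y/2\varrho)^{2m}$ for every integer $m\ge1$. For symmetric $Y$ and $H$, written in an eigenbasis of $Y$ with eigenvalues $y_i$,
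$$
\frac{d^2}{d\varepsilon^2}\mathrm{Tr}f(Y+\varepsilon H)\Big|_{\varepsilon=0}=\sum_{i,j}\frac{f'(y_i)-f'(y_j)}{y_i-y_j}H_{ij}^2\le\mathrm{Tr}\big(f''(Y)H^2\big).
$$
Indeed, the divided difference is the average of $f''$ between $y_i$ and $y_j$, so it is at most $(f''(y_i)+f''(y_j))/2$.

Fix $k$ and set $Y(\theta)=\sqrt\theta\,Y_k+\sum_{j>k}Y_j$ for $\theta\in[0,1]$. By (12) and (d), $\|\mathbb EY(\theta)^{2m_k}\|\le\varrho^{2m_k}$. Hence $\mathbb Ef''(Y(\theta))\preceq12\varrho\,4^{-m_k}I$. Gaussian integration by parts gives
$$
\frac d{d\theta}\mathbb E\,\mathrm{Tr}f(Y(\theta))\le\frac12\mathrm{Tr}\big(\mathbb Ef''(Y(\theta))\,\mathbb EY_k^2\big)\le6\varrho\,4^{-m_k}\mathbb E\|Y_k\|_{\mathrm F}^2.
$$
Integrating in $\theta$ and summing over $k$, we obtain
$$
\mathbb E\Big(\Big\|\sum_kY_k\Big\|-2\varrho\Big)_+^3\le6\varrho\sum_k4^{-m_k}\mathbb E\|Y_k\|_{\mathrm F}^2.
$$
It remains to use $(\varrho x^2)^{1/3}\le\varrho+x$ for $x\ge0$. $\square$

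**Step 4: small eigenvalues.** By homogeneity, assume that $\tau=1$. The eigendecomposition of $\Sigma$ gives $G_i=\sum_\alpha g_{\alpha i}M_\alpha$ with orthogonal matrices $M_\alpha$, orthogonality being in the Frobenius sense. Replace each $M_\alpha$, in both $G_i$ and $G_i'$, by
$$
A_\alpha=\begin{pmatrix}0&M_\alpha\\M_\alpha^\top&0\end{pmatrix}.
$$
The matrices in Lemma 3.1 are submatrices of the new ones, so it suffices to bound the latter. The $A_\alpha$ are symmetric and Frobenius-orthogonal. By Proposition 2.2,
$$
\sum_\alpha A_\alpha^2\preceq I,\qquad \mu_\alpha:=\|A_\alpha\|_{\mathrm F}^2\le\nu:=2\|\Sigma\|,\qquad \sum_\alpha\mu_\alpha^2\le4e^\ell.
$$

Partition the indices into levels
$$
\mathcal I_0=\{\alpha:\mu_\alpha>1/\ell\},\qquad \mathcal I_k=\{\alpha:4^{-k}/\ell<\mu_\alpha\le4^{1-k}/\ell\},\quad k\ge1.
$$
Let $G_{i,k}$ be the part of $G_i$ from level $k$, and let $G_{i,\le k}=\sum_{j\le k}G_{i,j}$. Then
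$$
\mathbb E\|G_{i,\le k}\|_{\mathrm F}^2\le4^k\ell\sum_\alpha\mu_\alpha^2\le D_k:=4^{k+1}e^{2\ell}.
$$
Set $m_k=k+\lceil\log_2D_k\rceil$, so that $m_k\lesssim k+\ell$ and $4^{-m_k}\le4^{-k}D_k^{-2}$.

Let $F_{i,k}$ be deterministic symmetric matrices with $\|\sum_iF_{i,k}^2\|\le\zeta^2$ for all $k\ge1$. Apply Lemma 4.1 to $Y_k=\sum_iG_{i,k}\otimes F_{i,k}$. We have $u(B^{\ge k})\le\zeta^2$, and properties (a)–(d) give
$$
m_kw(B^{\ge k})\le m_k\zeta^2\Big(\sum_{j\ge k}2^{1-j}\ell^{-1/2}\Big)^2\lesssim\zeta^2.
$$
Therefore
$$
\mathbb E\Big\|\sum_{k\ge1}\sum_iG_{i,k}\otimes F_{i,k}\Big\|\lesssim\zeta+\Big(\sum_{k\ge1}\frac{4^{-k}}{D_k}\sum_i\|F_{i,k}\|_{\mathrm F}^2\Big)^{1/2}.\tag{13}
$$

First take $F_{i,k}=F_i=E_{0i}+E_{i0}$, of size $(n+1)\times(n+1)$. Here $u(F)=n$, and $w(F)\le2$ by (b). By (13), the positive levels contribute $O(\sqrt n)$ to $\mathbb E\|\sum_iG_i\otimes F_i\|$. For level zero, use Lemma 4.1 with one summand, the moment $m_0$, and the bounds $u\le n$ and $w\le2\nu$. This yields
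$$
\mathbb E\Big\|\sum_iG_i^2\Big\|^{1/2}\le\mathbb E\Big\|\sum_iG_i\otimes F_i\Big\|\lesssim\sqrt{n+\nu\ell}.\tag{14}
$$
The case $n=1$ is the second assertion of Lemma 3.1.

Now put $T_0=\sum_iG_{i,0}\otimes G'_{i,0}$ and write
$$
\sum_iG_i\otimes G_i'=T_0+\sum_{k\ge1}\sum_iG_{i,k}\otimes G'_{i,\le k}+\sum_{k\ge1}\sum_iG_{i,\le k-1}\otimes G'_{i,k}.\tag{15}
$$
Apply (13) to the second term, conditionally on the $G_i'$, with $\zeta=\max_k\|\sum_i(G'_{i,\le k})^2\|^{1/2}$. The expression $\|\sum_iG_i^2\|^{1/2}$ is a norm of the tuple $(G_i)$, and the levels are independent and symmetrically distributed. Hence Lévy's maximal inequality and (14) give $\mathbb E\zeta\lesssim\sqrt{n+\nu\ell}$. The last term of (13) has expectation at most $\sqrt n$.

The third term of (15) is handled in the same way. Together, these two terms contribute $O(\sqrt n+\nu\ell)$.

**Step 5: large eigenvalues.** It remains to bound $T_0$. All Greek indices now range over $\mathcal I_0$. Let $P$ and $Q_i$ be polynomials of degree at most $m=m_0$ in each of the groups $(g_{\alpha i})$ and $(g'_{\alpha i})$. Define
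$$
\mathcal C_i=\sum_\alpha(A_\alpha\otimes I)\partial_{\alpha i}^*,\qquad \mathcal C_i'=\sum_\gamma(I\otimes A_\gamma)\partial_{\gamma i}'^{\,*}.
$$
Primed operators commute with unprimed ones, and multiplication by $T_0$ equals $\sum_i(\mathcal C_i+\mathcal C_i^*)(\mathcal C_i'+\mathcal C_i'^*)$.

The family $(A_\alpha\otimes I\otimes\mathbf e_i^\top)_{\alpha,i}$ has $u\le1$ and $w\le\nu$. Thus (11) and its adjoint version give
$$
\Big\|\sum_i\mathcal C_iQ_i\Big\|_2^2\le(1+m\nu)\sum_i\|Q_i\|_2^2,\qquad \sum_i\|\mathcal C_i^*P\|_2^2\le(1+m\nu)\|P\|_2^2,
$$
and likewise with primes. So $\sum_i\mathcal C_i\mathcal C_i'^*$ and $\sum_i\mathcal C_i'\mathcal C_i^*$ each have norm at most $1+m\nu$ on these polynomials.

Next consider $\mathcal D=\sum_i\mathcal C_i\mathcal C_i'$. Using the commutation relation in both groups of variables, we get $\|\mathcal DP\|_2^2=V_0+V_1+V_1'+V_2$, where
$$
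\begin{aligned}
V_0&=n\sum_{\alpha,\gamma}\|(A_\alpha\otimes A_\gamma)P\|_2^2\le n\|P\|_2^2,\\
V_1&=\sum_{i,\alpha,\gamma,\eta}\big\langle(A_\alpha\otimes A_\gamma)\partial'_{\eta i}P,(A_\alpha\otimes A_\eta)\partial'_{\gamma i}P\big\rangle\le\nu\sum_{i,\alpha,\gamma}\|(A_\alpha\otimes I)\partial'_{\gamma i}P\|_2^2\le\nu m\|P\|_2^2,\\
V_2&=\sum_{\alpha,\beta,\gamma,\eta}\big\langle(A_\alpha\otimes A_\gamma)P_{\beta\eta},(A_\beta\otimes A_\eta)P_{\alpha\gamma}\big\rangle\le\nu^2\sum_{\alpha,\gamma}\|P_{\alpha\gamma}\|_2^2.
\end{aligned}
$$
Here $P_{\alpha\gamma}=\sum_i\partial'_{\gamma i}\partial_{\alpha i}P$, and $V_1'$ is $V_1$ with the two factors interchanged. The bounds involving $\nu$ use (b) and (c).

The family $(\mathbf e_i\mathbf e_\gamma^\top)_{\gamma,i}$ has $u=n$ and $w\le1$. The adjoint version of (11) for this family, applied to the vector $(\partial_{\alpha i}P)_i$, gives
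$$
\sum_\gamma\|P_{\alpha\gamma}\|_2^2\le(n+m)\sum_i\|\partial_{\alpha i}P\|_2^2.
$$
Summing over $\alpha$, we obtain $V_2\le\nu^2m(n+m)\|P\|_2^2$. The resulting bound on $\mathcal D$ also holds for $\mathcal D^*$, which does not increase degrees.

Altogether, $\|T_0P\|_2\le\varrho\|P\|_2$ with $\varrho=C\big(\sqrt n+\nu(\sqrt{nm}+m)\big)$. Apply this $m-1$ times to each column of $T_0$:
$$
\mathbb E\|T_0\|^{2m}\le\mathbb E\|T_0^m\|_{\mathrm F}^2\le\varrho^{2m-2}\,\mathbb E\|T_0\|_{\mathrm F}^2\le\varrho^{2m-2}nD_0^2\le(2\varrho)^{2m}.
$$
Since $m\lesssim\ell$, we conclude that $\mathbb E\|T_0\|\lesssim\sqrt n+\nu(\sqrt{n\ell}+\ell)$. With Step 4, this proves the lemma. $\blacksquare$

## 5. Conclusion and open problems

For sub-Gaussian data, the error of the permuted least squares estimate is controlled by the partial traces of $\Sigma$, together with an unavoidable logarithm of the Kronecker rank. The minimax rate over $\mathcal F_+$ is now known for all $n,K,r_1,r_2$. Over $\mathcal F$, one regime remains unresolved: for $K>e^n$, our upper and lower bounds may differ by a factor of order $(\log K)/n$. We have not tracked numerical constants. Sharp rates in operator norm, and rates for heavy-tailed data, are also left open.

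## Appendix A. Proof of Lemma 3.2

We work in the range of $\Sigma$, and let $\mathbf z$ be a standard Gaussian vector there. Write $\mathbf y\le_{\mathrm{cx}}\mathbf y'$ if $\mathbb E\phi(\mathbf y)\le\mathbb E\phi(\mathbf y')$ for all convex $\phi$. We use two known results.

1. (van Handel, 2025, Theorem 1.1.) If $\mathbf y$ is centered and $\mathbb P(|\mathbf u^\top\mathbf y|>x)\le2e^{-x^2/2}$ for all unit $\mathbf u$ and all $x\ge0$, then $\mathbf y\le_{\mathrm{cx}}C\mathbf z$.
2. (Hua et al., 2026, Proposition 3.3.) Suppose that $\mathbf y$ has finite support and $\mathbf y\le_{\mathrm{cx}}(1-\varepsilon)\mathbf z$ for some $\varepsilon\in(0,1)$. Then there is a coupling with $\mathbb E[\mathbf z\mid\mathbf y]=\mathbf y$ in which every conditional law of $\mathbf z$ has a log-concave density with respect to the standard Gaussian measure.

By the first result, $\mathbf y=\Sigma^{-1/2}\mathbf X/(C_0L)$ satisfies $\mathbf y\le_{\mathrm{cx}}\mathbf z/2$ for an absolute constant $C_0$. Let $\mathbf y_k$ be conditional expectations of $\mathbf y$ along increasing finite partitions that generate its $\sigma$-algebra. Then $\mathbf y_k\le_{\mathrm{cx}}\mathbf z/2$ and $\mathbf y_k\to\mathbf y$.

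Couple $\mathbf y_k$ with $\mathbf z$ by the second result. The Brascamp–Lieb variance inequality gives $\mathrm{Cov}(\mathbf z\mid\mathbf y_k)\preceq I$. Hence, for every bounded continuous $\phi\ge0$,
$$
0\preceq\mathbb E\,\phi(\mathbf y_k)(\mathbf z\mathbf z^\top-\mathbf y_k\mathbf y_k^\top)\preceq\mathbb E\phi(\mathbf y_k)\,I.
$$
The pairs $(\mathbf y_k,\mathbf z)$ have uniformly bounded fourth moments. A subsequence therefore converges in law, and the inequalities pass to the limit. In the limiting coupling, $Z=\mathbb E[\mathbf z\mathbf z^\top\mid\mathbf y]-\mathbf y\mathbf y^\top$ satisfies $0\preceq Z\preceq I$.

Set $\mathbf g=\Sigma^{1/2}\mathbf z$ and $\Xi=C_0^2L^2\,\Sigma^{1/2}(Z-\mathbb EZ)\Sigma^{1/2}$. Then (6) holds with $C=C_0^2$. Since $\|Z-\mathbb EZ\|\le1$, Hölder's inequality for Schatten norms gives $\|\Xi\|_{\mathrm F}\le C_0^2L^2\|\Sigma\|_{\mathrm F}$. $\blacksquare$

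## Appendix B. Proof of Theorem 2.6

**Step 1: upper bounds.** In both classes, $L\lesssim1$, $\varkappa\lesssim1$, $t\lesssim n$, and $\tau=r_1$ is admissible. Since $\sigma_j^2/n\le\sigma_j^2\wedge\lambda^2$, the second term of (4) is absorbed by the first.

On $\mathcal F$, we have $\|\Sigma\|_{\mathrm F}^2\le Kr_1r_2$ by Proposition 2.2, and $\ell\lesssim n$ when $n\ge\log K$. Taking $\lambda=C\sqrt{(r_1^2+\log K)/n}$ gives the upper bound in (ii).

On $\mathcal F_+$, we have $\sum_j\sigma_j\le\sum_j\|\Phi_j\|_{\mathrm F}\|\Psi_j\|_{\mathrm F}\le\sqrt{r_1r_2}$, so $\ell<2$. With $\lambda=Cr_1/\sqrt n$,
$$
\sum_j(\sigma_j^2\wedge\lambda^2)\le\min\{K\lambda^2,\ \lambda\sqrt{r_1r_2},\ r_1r_2\}.
$$
The remaining rate $(r_1^2r_2^2+t)/n$ is attained by $\widehat\Sigma$, which corresponds to $\lambda=0$. Indeed, the argument of (7)–(9) with $N=\|\cdot\|_{\mathrm F}$ gives
$$
n\big\|\|\widehat\Sigma-\Sigma\|_{\mathrm F}\big\|_t\lesssim\sqrt n\,\mathrm{Tr}\,\Sigma+\sqrt{ts}\big(\sqrt{\mathrm{Tr}\,\Sigma}+\sqrt{ns}\big)+ts\lesssim\sqrt n\,r_1r_2+\sqrt{nt}.
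$$

**Step 2: two reductions.** Both classes contain $\theta E_{11}\otimes E_{11}$ for $\theta\in\{1,1-\varepsilon\}$, where $\varepsilon^2=\log(1/\delta)/(12n)\le1/4$. The Kullback–Leibler divergence of the second sample law from the first is at most $n\varepsilon^2/2$. By the Bretagnolle–Huber inequality, the two error probabilities of any test sum to at least $\delta^{1/24}/2>2\delta$. Hence
$$
\mathfrak M\gtrsim\log(1/\delta)/n.\tag{16}
$$

We also need a small-ball form of Fano's method. Let $\Sigma_0$ be deterministic and $\Delta$ random. Suppose that all matrices $\Sigma_\varepsilon=\Sigma_0+\varepsilon\Delta$, $\varepsilon\in[0,1]$, belong to the class, share one range, and have nonzero eigenvalues in $[1/12,1]$. We claim that
$$
\mathbb E\|\Delta\|_{\mathrm F}^2\lesssim D\ \text{ and }\ \sup_M\mathbb P\big(\|\Delta-M\|_{\mathrm F}^2\le cD\big)\le e^{-cH}\quad\Longrightarrow\quad\mathfrak M\gtrsim\frac Hn\wedge D.\tag{17}
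$$

Let $\mathbb P_1$ be the joint law of $\Delta$ and a sample from $\mathcal N(0,\Sigma_\varepsilon)$. Let $\mathbb P_0$ be the joint law when the sample is drawn independently of $\Delta$ from $\mathcal N(0,\Sigma_0)$. The eigenvalue condition gives $\mathrm{KL}(\mathbb P_1,\mathbb P_0)\le Cn\varepsilon^2D$.

For any estimate $\overline\Sigma$, the event $\{\|\overline\Sigma-\Sigma_\varepsilon\|_{\mathrm F}^2\le c\varepsilon^2D\}$ has $\mathbb P_0$-probability at most $e^{-cH}$. By data processing, its $\mathbb P_1$-probability is at most $(Cn\varepsilon^2D+\log2)/(cH)$. Choose $\varepsilon^2=1\wedge c'H/(nD)$ with $c'$ small. The probability is then at most $1/2$ once $H$ exceeds an absolute constant. For smaller $H$, (17) follows from (16).

**Step 3: random perturbations.** A uniformly random symmetric $r_1\times r_1$ sign matrix has norm at most $C_1\sqrt{r_1}$ with probability at least $0.9$. Condition on this event, divide by $2C_1\sqrt{r_1}$, and let $B_1,B_2,\dots$ be independent copies of the result. Then $\mathbb EB_j=0$, $\|B_j\|\le1/2$ and $\|B_j\|_{\mathrm F}^2\asymp r_1$. For any deterministic matrices $M_j$,
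$$
\mathbb P\Big(\sum_{j\le k}\|B_j-M_j\|_{\mathrm F}^2\le ckr_1\Big)\le e^{-kr_1^2/10}.\tag{18}
$$
To see this, put $v=kr_1(r_1+1)/2$. For small $c$, the event forces at least $0.9v$ of the $v$ free signs to agree with the signs of the $M_j$. By Hoeffding's inequality, this has probability at most $(10/9)^ke^{-0.32v}\le e^{-v/5}$.

In the constructions below, all factors are padded with zeros to sizes $p$ and $q$.

**Step 4: the class $\mathcal F_+$.** Rounding $r_2$ down to a power of two changes the claimed rate by a constant factor, so assume that $r_2$ is a power of two. The Kronecker products of
$$
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\begin{pmatrix}0&1\\-1&0\end{pmatrix}
$$
form a Frobenius-orthogonal basis of $\mathbb R^{r_2\times r_2}$. Each is symmetric or skew-symmetric, so exactly $k_0=r_2(r_2+1)/2$ are symmetric. Call them $U_1=I,U_2,\dots,U_{k_0}$, and note that $U_j^2=I$. For $k\le K\wedge k_0$, set
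$$
\Sigma_\varepsilon=\frac1{6k}\sum_{j=1}^k(I+\varepsilon B_j)\otimes(2I+U_j).
$$
This matrix lies in $\mathcal F_+$, its eigenvalues before padding lie in $[1/12,3/4]$, and $\mathbb E\|\Delta\|_{\mathrm F}^2\lesssim r_1r_2/k$.

Suppose that $k\ge2$. Projecting onto the subspaces $\mathbb R^{r_1\times r_1}\otimes U_j$, we get
$$
\|\Delta-M\|_{\mathrm F}^2\ge\frac{r_2}{36k^2}\sum_{j=2}^k\|B_j-M_j\|_{\mathrm F}^2,
$$
where the $M_j$ depend only on $M$. For $k=1$, we simply have $\Delta=B_1\otimes I/2$. In either case, (18) verifies (17) with $D=r_1r_2/k$ and $H=kr_1^2$. Therefore
$$
\mathfrak M(\mathcal F_+)\gtrsim\frac{kr_1^2}n\wedge\frac{r_1r_2}k.
$$
Take $k=1$ if $nr_2<r_1$, and $k=K\wedge k_0\wedge\lfloor\sqrt{nr_2/r_1}\rfloor$ otherwise. Together with (16), this proves (i).

**Step 5: the class $\mathcal F$.** First consider
$$
\Sigma_\varepsilon=\frac12\sum_{j=1}^K\big(E_{jj}\otimes(I_{r_1}+\varepsilon B_j)\big)\otimes\big(E_{jj}\otimes I_{r_2}\big).
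$$
Its nonzero eigenvalues lie in $[1/4,3/4]$, and its partial traces have norms at most $r_1$ and $r_2$. By (18), the reduction (17) applies with $D=Kr_1r_2$ and $H=Kr_1^2$.

It remains to obtain the logarithmic term, for which we may assume $K\ge8$. As in sparse covariance estimation (Cai and Zhou, 2012), it comes from unknown locations of correlations. Put $k=\lfloor K/4\rfloor$, let $\Pi$ be a uniformly random $k\times k$ permutation matrix, and set
$$
\Gamma=\frac12I_{2k}+\frac\varepsilon4\begin{pmatrix}0&\Pi\\\Pi^\top&0\end{pmatrix},\qquad \Sigma_\varepsilon=\sum_{a,b=1}^{2k}\Gamma_{ab}\,(E_{ab}\otimes I_{r_1})\otimes(E_{ab}\otimes I_{r_2}).
$$
The sum has at most $4k\le K$ nonzero terms. After a fixed permutation of coordinates, $\Sigma_\varepsilon$ is $\Gamma\otimes I_{r_1r_2}$ padded with zeros, so its nonzero eigenvalues lie in $[1/4,3/4]$. Its partial traces have norms $r_1/2$ and $r_2/2$. Thus $\Sigma_\varepsilon\in\mathcal F$, and $\|\Delta\|_{\mathrm F}^2=kr_1r_2/8$.

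If two permutations differ in $j$ places, the corresponding values of $\Delta$ are at squared distance $jr_1r_2/4$. Hence any two permutations whose perturbations lie in one ball of squared radius $kr_1r_2/64$ agree in at least $h=\lceil3k/4\rceil$ places. Such a ball has probability at most
$$
\binom kh\frac{(k-h)!}{k!}=\frac1{h!}\le e^{-cK\log K}.
$$
So (17) also applies with $D=Kr_1r_2$ and $H=K\log K$. The two constructions and (16) give the lower bound in (ii) for every $n$. $\blacksquare$
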